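\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mcb}{M_{cb}A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Norm-controlled inversion of Schur multipliers]
{Norm-controlled inversion in algebras of Schur multipliers and Fourier--Stieltjes algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

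\begin{abstract}
Let $m$ be a Schur multiplier of norm at most one whose entries have modulus at least $\delta>1/2$. We prove that the entrywise reciprocal of $m$ is a Schur multiplier of norm at most $\max\{(2\delta-1)^{-1},C\}$, where $C$ is an absolute constant. We deduce the same bound for inverses in the Fourier--Stieltjes algebra $B(G)$ and in the algebra $\Mcb(G)$ of every locally compact group $G$. This solves Nikolski's inversion problem for non-abelian groups, where norm control was known for $\delta>1/\sqrt2$. If $G$ has an infinite abelian subgroup, for instance if $G$ is an infinite compact group, then the threshold $1/2$ is sharp, and the best bound is exactly $(2\delta-1)^{-1}$ for all $\delta$ close enough to $1/2$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Introduction}

In \cite{Nikolski}, Nikolski asked when a lower bound for the modulus of a function controls the norm of its inverse. Let $\A$ be a unital Banach algebra of bounded functions on a set $X$. For $0<\delta\le1$, put
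$$
c_1(\delta,\A)=\sup\{\|f^{-1}\|_{\A}:\ f\in\A,\ \|f\|_{\A}\le1,\ |f|\ge\delta\text{ on }X\},
$$
where a non-invertible element contributes $\infty$. The critical constant $\delta_1(\A)$ is the infimum of those $\delta$ for which $c_1(\delta,\A)$ is finite. It vanishes for algebras with a differential norm, by a theorem of Gr\"ochenig and Klotz \cite{GK}. The classical algebras of harmonic analysis behave differently. Let $G$ be an infinite locally compact abelian group, and let $B(G)$ be the algebra of Fourier--Stieltjes transforms of measures on $\widehat G$, so that $B(\T)$ is the Wiener algebra. Nikolski proved that
$$
1/2\le\delta_1(B(G))\le1/\sqrt2,
$$
and that $c_1(\delta,B(G))\le(2\delta^2-1)^{-1}$ for $\delta>1/\sqrt2$.

Ohrysko and Wasilewski \cite{OW} posed the problem for the Fourier--Stieltjes algebra of an arbitrary locally compact group. They showed that $u\in B(G)$ is invertible whenever $\|u\|\le1$ and $\inf|u|>1/2$, and they obtained norm control for $\delta>1/\sqrt2$. Recently, Ohrysko \cite{Ohrysko} closed the gap for abelian groups, proving that $c_1(\delta,B(G))$ is bounded independently of $G$ for each $\delta>1/2$. His proof applies a profile decomposition to the Fourier coefficients of a sequence of counterexamples, and it gives no estimate. The explicit estimate in \cite{Ohrysko} concerns compact connected abelian groups and $\delta>2-\sqrt2$. In \cite[Section~4]{Ohrysko} he asks for effective bounds in the whole range $\delta>1/2$. He also asks whether $1/2$ remains the critical constant for $B(G)$ when $G$ is not abelian, in particular for the Fourier algebras of compact groups.

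In this paper we answer these questions by proving an inequality for matrices, in which no group appears. We show that there is an absolute constant $C$ such that
\begin{equation}\label{main bound}
c_1(\delta,\A)\le h(\delta):=\max\Big\{\frac1{2\delta-1},\,C\Big\},\quad 1/2<\delta\le1,
\end{equation}
when $\A$ is the algebra of all Schur multipliers on a product of two sets. From this we derive \eqref{main bound} for $B(G)$ and for the algebra $\Mcb(G)$ of Herz--Schur multipliers, for every locally compact group $G$. If $G$ has an infinite abelian subgroup, then also $c_1(\delta,\A)\ge(2\delta-1)^{-1}$. For such groups we thus find the critical constant, the order of magnitude of $c_1(\delta,\A)$ for all $\delta$, and its exact value on an interval $(1/2,\delta_0]$. Our constant $C$ is explicit but very large, and we do not determine the exact value for $\delta>\delta_0$.

The proof multiplies the rows and columns of a matrix by exponential weights that solve a variational problem. The first order conditions of this problem replace the dominant Fourier coefficient used in \cite{Nikolski}. The second order conditions supply the gain needed to pass from $1/\sqrt2$ to $1/2$. The idea of tilting a measure exponentially in order to make its covariance small is known from Eldan's stochastic localization \cite{Eldan}, although we use no results of that theory.

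The rest of the paper has the following structure. In Section~\ref{S:weights} we construct the extremal weights. Section~\ref{S:Schur} contains the proof of \eqref{main bound} for Schur multipliers. In Section~\ref{S:groups} we pass to locally compact groups, and in Section~\ref{S:sharp} we prove the lower bound. One technical estimate from Section~\ref{S:Schur} is verified in the Appendix.

\section{Extremal weights for a finite matrix}\label{S:weights}

In this section $I$ and $J$ are finite sets and $T=[T_{ij}]$ is a non-zero complex $I\times J$ matrix. We write
$$
T(a,b)=\sum_{i,j}a_iT_{ij}b_j,\quad a\in\C^I,\ b\in\C^J,
$$
so that the operator norm $\|T\|$ is the maximum of $|T(a,b)|$ over unit vectors. The Hilbert--Schmidt norm is denoted by $\|\cdot\|_2$. Vectors are multiplied coordinatewise, and $(u\otimes v)_{ij}=u_iv_j$. The mean and variance with respect to a probability measure $\mu$ are denoted by $\E_\mu$ and $\Var_\mu$.

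We begin with a standard consequence of the three lines theorem.

\begin{lem}\label{L:convex}
There are probability measures $\mu_0$ on $I$ and $\nu_0$ on $J$ such that
$$
\big\|[e^{f_i}T_{ij}e^{g_j}]\big\|\ge\|T\|\exp(\E_{\mu_0}f+\E_{\nu_0}g),\quad f\in\R^I,\ g\in\R^J.
$$
\end{lem}

\begin{proof}
Choose unit vectors $a,b$ with $T(a,b)=\|T\|$, and let $\mu_0=|a|^2$ and $\nu_0=|b|^2$. The case of equality in the Cauchy--Schwarz inequality gives $\sum_jT_{ij}b_j=\|T\|\overline{a_i}$ and $\sum_ia_iT_{ij}=\|T\|\overline{b_j}$. The matrix $[e^{sf_i}T_{ij}e^{sg_j}]$ is an entire function of $s$ whose norm depends only on $\re s$. Hence the logarithm $\ell(s)$ of this norm is convex on $\R$. Moreover,
$$
\ell(s)\ge\log|T(e^{sf}a,e^{sg}b)|=\ell(0)+s(\E_{\mu_0}f+\E_{\nu_0}g)+O(s^2).
$$
Since $\ell(1)-\ell(0)\ge(\ell(s)-\ell(0))/s$ for $0<s<1$, the result follows by letting $s\to0$.
\end{proof}

Now let $x_i$ ($i\in I$) and $y_j$ ($j\in J$) be unit vectors in $\C^d$ with $|\langle x_i,y_j\rangle|\ge\delta$ for all $i,j$. Let $P_i=x_ix_i^*$ and $Q_j=y_jy_j^*$ be the corresponding rank one projections. We regard $P$ and $Q$ as matrix-valued functions on $I$ and $J$. Our assumption says that
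\begin{equation}\label{overlap}
\tr(P_iQ_j)\ge\delta^2,\quad i\in I,\ j\in J.
\end{equation}
For any probability measures $\mu$ on $I$ and $\nu$ on $J$, the matrices $\rho=\E_\mu P$ and $\sigma=\E_\nu Q$ are positive, have trace one, and satisfy
\begin{equation}\label{purity}
\tfrac12\big(\|\rho\|_2^2+\|\sigma\|_2^2\big)\ge\tr(\rho\sigma)\ge\delta^2.
\end{equation}
The following proposition is our main tool.

\begin{prop}\label{P:weights}
Let $\kappa>0$. There are probability measures $\mu$ on $I$ and $\nu$ on $J$, and vectors $a\in\C^I$ and $b\in\C^J$, with the following properties, where $\rho=\E_\mu P$ and $\sigma=\E_\nu Q$.

$(i)$ $|a_i|^2=\mu_i\,e^{\kappa\tr(\rho P_i)}$ and $|b_j|^2=\nu_j\,e^{\kappa\tr(\sigma Q_j)}$ for all $i,j$.

$(ii)$ $|T(a,b)|\ge e^{\kappa\delta^2}\|T\|$.

$(iii)$ The linear functional
$$
\beta(F)=\frac1{T(a,b)}\sum_{i,j}a_iF_{ij}T_{ij}b_j,\quad F\in\C^{I\times J},
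$$
satisfies $\beta(u\otimes1)=\E_\mu u$ and $\beta(1\otimes v)=\E_\nu v$ for all $u\in\C^I$ and $v\in\C^J$.

$(iv)$ If $\E_\mu u=\E_\nu v=0$, then
$$
|\beta(u\otimes v)|\le\frac12\E_\mu|u|^2+\frac12\E_\nu|v|^2-\frac\kappa4\Big(\|\E_\mu(uP)\|_2^2+\|\E_\nu(vQ)\|_2^2\Big).
$$
\end{prop}

\begin{proof}
For non-zero vectors $a,b$ and Hermitian $d\times d$ matrices $V,W$, let
$$
A(a,V)=\sum_i|a_i|^2e^{-\tr(VP_i)},\qquad B(b,W)=\sum_j|b_j|^2e^{-\tr(WQ_j)},
$$
and
$$
\Phi(a,b,V,W)=\frac{|T(a,b)|}{\sqrt{A(a,V)B(b,W)}}\,\exp\Big(-\frac{\|V\|_2^2+\|W\|_2^2}{4\kappa}\Big).
$$
This function is continuous and is unchanged when $a$ or $b$ is multiplied by a non-zero scalar. For unit vectors we have $A\ge e^{-\|V\|_2}$ and $B\ge e^{-\|W\|_2}$, so $\Phi\to0$ uniformly in $a,b$ as $\|V\|_2+\|W\|_2\to\infty$. Hence $\Phi$ attains a positive maximum at some point $(a,b,V,W)$. We normalize $a$ and $b$ so that $A(a,V)=B(b,W)=1$, and define probability measures by
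$$
\mu_i=|a_i|^2e^{-\tr(VP_i)},\qquad\nu_j=|b_j|^2e^{-\tr(WQ_j)}.
$$

Given $u\in\C^I$, $v\in\C^J$ and Hermitian matrices $X,Y$, consider
$$
L(s)=\log\Phi\big(a(1+su),\,b(1+sv),\,V+sX,\,W+sY\big)
$$
for small real $s$. This smooth function has a maximum at $0$. Therefore
\begin{align*}
0=L'(0)={}&\re\big(\beta(u\otimes1)-\E_\mu u\big)+\re\big(\beta(1\otimes v)-\E_\nu v\big)\\
&+\tfrac12\tr\big(X(\rho-V/\kappa)\big)+\tfrac12\tr\big(Y(\sigma-W/\kappa)\big).
\end{align*}
As $u,v,X,Y$ are arbitrary, we obtain (iii), as well as $V=\kappa\rho$ and $W=\kappa\sigma$. The last two identities give (i).

To prove (ii), take $\mu_0,\nu_0$ from Lemma~\ref{L:convex} and let $\rho_0=\E_{\mu_0}P$ and $\sigma_0=\E_{\nu_0}Q$. Applying the lemma with $f_i=\frac\kappa2\tr(\rho_0P_i)$ and $g_j=\frac\kappa2\tr(\sigma_0Q_j)$, and then \eqref{purity}, we get
$$
\sup_{a',b'}\Phi(a',b',\kappa\rho_0,\kappa\sigma_0)\ge\|T\|\exp\Big(\frac\kappa4\big(\|\rho_0\|_2^2+\|\sigma_0\|_2^2\big)\Big)\ge e^{\kappa\delta^2/2}\|T\|.
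$$
A second application of \eqref{purity} now gives
$$
|T(a,b)|=\Phi(a,b,V,W)\exp\Big(\frac\kappa4\big(\|\rho\|_2^2+\|\sigma\|_2^2\big)\Big)\ge e^{\kappa\delta^2}\|T\|.
$$

It remains to prove (iv). Let $\E_\mu u=\E_\nu v=0$, and put $\varphi_i=\tr(XP_i)-\tr(X\rho)$, so that $\E_\mu\varphi=0$. By (iii),
$$
T\big(a(1+su),b(1+sv)\big)=T(a,b)\big(1+s^2\beta(u\otimes v)\big).
$$
Also $A(a(1+su),V+sX)=e^{-s\tr(X\rho)}\,\E_\mu\big(|1+su|^2e^{-s\varphi}\big)$, and
$$
\E_\mu\big(|1+su|^2e^{-s\varphi}\big)=1+s^2\Big(\E_\mu|u|^2-2\re\E_\mu(u\varphi)+\frac12\E_\mu\varphi^2\Big)+O(s^3).
$$
There is a similar expansion for $B$. Hence the inequality $L''(0)\le0$ reads
\begin{equation}\label{second order}
\re\beta(u\otimes v)\le q(u,X)+q'(v,Y),
\end{equation}
where
$$
q(u,X)=\frac12\E_\mu|u|^2-\re\E_\mu(u\varphi)+\frac14\E_\mu\varphi^2+\frac{\|X\|_2^2}{4\kappa},
$$
and $q'$ is defined in the same way from $\nu$ and $Q$.

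Taking $u=\varphi$, $v=0$ and $Y=0$ in \eqref{second order}, we find that $\E_\mu\varphi^2\le\|X\|_2^2/\kappa$ for every $X$. Now return to a general $u$ of mean zero, and let $D=\E_\mu(uP)$ and $\re D=(D+D^*)/2$. Then
$$
q(u,X)\le\frac12\E_\mu|u|^2-\tr(X\re D)+\frac{\|X\|_2^2}{2\kappa}.
$$
We choose $X=\kappa\re D$ and treat $q'$ in the same way, with $D'=\E_\nu(vQ)$. This gives
$$
\re\beta(u\otimes v)\le\frac12\E_\mu|u|^2+\frac12\E_\nu|v|^2-\frac\kappa2\big(\|\re D\|_2^2+\|\re D'\|_2^2\big).
$$
Replacing $(u,v)$ by $(\mathrm iu,-\mathrm iv)$ does not change the left side, and
$$
\|\re D\|_2^2+\|\re(\pm\mathrm iD)\|_2^2=\|D\|_2^2.
$$
Averaging the two inequalities, we obtain (iv) with $\re\beta(u\otimes v)$ on the left. Multiplying $u$ by a unimodular scalar completes the proof.
\end{proof}

To make use of the negative term in (iv), we need a lower bound for it. This comes from the vanishing of the $2\times2$ minors of a rank one matrix. We write $P^{kl}$ for the function $i\mapsto(P_i)_{kl}$, and similarly for $Q$.

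\begin{lem}\label{L:minors}
Let $\mu$ be a probability measure on $I$, let $\rho=\E_\mu P$, and let $u_k=P^{k1}-\rho_{k1}$ for $1\le k\le d$. Then
$$
\sum_k\E_\mu|u_k|^2=\rho_{11}-\sum_k|\rho_{k1}|^2
$$
and
$$
\sum_k\|\E_\mu(u_kP)\|_2^2\ge\frac12\sum_{k,l\ge2}|\rho_{11}\rho_{kl}-\rho_{k1}\rho_{1l}|^2.
$$
\end{lem}

\begin{proof}
The identity follows from $\sum_k|P^{k1}|^2=P^{11}$. For the inequality, let $D_k=\E_\mu(u_kP)$, so that $(D_k)_{pl}=\E_\mu(P^{k1}P^{pl})-\rho_{k1}\rho_{pl}$. Since $P^{k1}P^{1l}=P^{11}P^{kl}$, we have
$$
(D_k)_{1l}-(D_1)_{kl}=\rho_{11}\rho_{kl}-\rho_{k1}\rho_{1l}.
$$
We apply $|z-w|^2\le2|z|^2+2|w|^2$ and sum over $k,l\ge2$, noting that no entry of any $D_k$ occurs twice.
\end{proof}

\section{Norm-controlled inversion of Schur multipliers}\label{S:Schur}

Let $I$ and $J$ be arbitrary non-empty sets. For $m:I\times J\to\C$, let $m\circ T=[m_{ij}T_{ij}]$ and
$$
\|m\|_{\Sch}=\sup\{\|m\circ T\|:\ T\text{ finitely supported},\ \|T\|\le1\}.
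$$
The functions with $\|m\|_\Sch<\infty$ are the {\it Schur multipliers}. They form a unital Banach algebra $\Sch(I\times J)$ under pointwise operations. By a classical theorem going back to Grothendieck (see \cite[Theorem~5.1]{Pisier}), $\|m\|_\Sch\le1$ if and only if there are vectors $x_i,y_j$ in the unit ball of a Hilbert space such that
\begin{equation}\label{factorization}
m_{ij}=\langle x_i,y_j\rangle,\quad i\in I,\ j\in J.
\end{equation}
Adding one new coordinate for the $x_i$ and another for the $y_j$, we can make all of them unit vectors.

From now on we fix $\kappa=2^{10}$, and $h$ is the function in \eqref{main bound} with $C=1280\,e^{2\kappa}$. We make no attempt to optimize these numbers.

We need some notation in the setting of Section~\ref{S:weights}. Given probability measures $\mu,\nu$, choose an orthonormal basis of $\C^d$ whose first vector is an eigenvector for the largest eigenvalue $\alpha$ of $\rho=\E_\mu P$. In this basis, $\rho$ and $\sigma=\E_\nu Q$ have the block forms
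\begin{equation}\label{blocks}
\rho=\begin{pmatrix}\alpha&0\\0&R\end{pmatrix},\qquad
\sigma=\begin{pmatrix}\alpha'&z^*\\z&R'\end{pmatrix}.
\end{equation}
We put
\begin{equation}\label{parameters}
\lambda=\frac{\alpha+\alpha'}2,\qquad\eta=\tr(\rho\sigma)-\delta^2,\qquad\theta=\eta+\|\rho-\sigma\|_2^2+\|R\|_2^2.
\end{equation}
By \eqref{purity} we have $\eta\ge0$. If $\delta>1/2$, then also
\begin{equation}\label{alpha}
\alpha\ge\tr(\rho\sigma)>1/4.
\end{equation}
The next lemma estimates the cost of the weights in Proposition~\ref{P:weights}(i). It is an elementary computation, which we postpone to the Appendix.

\begin{lem}\label{L:cost}
Suppose that \eqref{overlap} holds with $\delta>1/2$. Then, for all probability measures $\mu$ and $\nu$,
$$
\Big(\E_\mu\big(P^{11}e^{\kappa\tr(\rho P)}\big)\Big)^{1/2}\Big(\E_\nu\big(Q^{11}e^{\kappa\tr(\sigma Q)}\big)\Big)^{1/2}\le e^{\kappa\delta^2}\big(\lambda+5e^{2\kappa}\theta\big).
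$$
\end{lem}

We can now prove our main result.

\begin{thm}\label{T:Schur}
Let $m\in\Sch(I\times J)$ satisfy $\|m\|_\Sch\le1$ and $|m_{ij}|\ge\delta>1/2$ for all $i,j$. Then $1/m$ is a Schur multiplier and $\|1/m\|_\Sch\le h(\delta)$.
\end{thm}

\begin{proof}
We have to show that $\|T\|\le h(\delta)\|m\circ T\|$ for every non-zero finitely supported matrix $T$. So we may assume that $I$ and $J$ are finite and that \eqref{factorization} holds with unit vectors in $\C^d$. Take $\mu,\nu,a,b$ and $\beta$ from Proposition~\ref{P:weights}. We use the basis and notation of \eqref{blocks} and \eqref{parameters}, and write $r=\|R\|_2$ and $t=\|R'\|_2$. The proof consists of estimating $\beta(F)$ from both sides, where
$$
F_{ij}=\sum_{k=1}^d(P_i)_{k1}\overline{(Q_j)_{k1}}=\overline{x_{i1}}\;m_{ij}\;y_{j1}.
$$

The second expression for $F$ shows that
$$
|T(a,b)|\,|\beta(F)|\le\|m\circ T\|\Big(\sum_i|a_ix_{i1}|^2\Big)^{1/2}\Big(\sum_j|b_jy_{j1}|^2\Big)^{1/2}.
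$$
By parts (i) and (ii) of Proposition~\ref{P:weights} and Lemma~\ref{L:cost}, this implies
\begin{equation}\label{upper}
\|T\|\,|\beta(F)|\le\big(\lambda+5e^{2\kappa}\theta\big)\|m\circ T\|.
\end{equation}

For the lower bound, let $u_k=P^{k1}-\rho_{k1}$ and $v_k=\overline{Q^{k1}-\sigma_{k1}}$. These functions have mean zero. The first expression for $F$ and Proposition~\ref{P:weights}(iii) give
$$
\beta(F)=\sum_k\rho_{k1}\overline{\sigma_{k1}}+\sum_k\beta(u_k\otimes v_k)=\alpha\alpha'+\sum_k\beta(u_k\otimes v_k).
$$
We apply Lemma~\ref{L:minors} to $(\mu,P)$ and to $(\nu,Q)$. Since $\E_\nu(v_kQ)$ is the adjoint of $\E_\nu(\overline{v_k}Q)$, we obtain
\begin{align}
\sum_k\E_\mu|u_k|^2&=\alpha-\alpha^2,&\sum_k\|\E_\mu(u_kP)\|_2^2&\ge\tfrac12\alpha^2r^2,\label{rows}\\
\sum_k\E_\nu|v_k|^2&=\alpha'-\alpha'^2-\|z\|^2,&\sum_k\|\E_\nu(v_kQ)\|_2^2&\ge\tfrac12\|\alpha'R'-zz^*\|_2^2.\label{columns}
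\end{align}
As $\kappa/8=128$, Proposition~\ref{P:weights}(iv) yields
\begin{equation}\label{lower1}
|\beta(F)|\ge\lambda(2\lambda-1)+\tfrac12\|z\|^2+128\alpha^2r^2+128\|\alpha'R'-zz^*\|_2^2.
\end{equation}

We estimate the first and last terms of \eqref{lower1}. We have
\begin{equation}\label{product}
\delta^2+\eta=\alpha\alpha'+\tr(RR')\le\alpha\alpha'+rt.
\end{equation}
Since $2\lambda(\lambda-\delta)\ge\lambda^2-\delta^2$ and $\lambda^2=\alpha\alpha'+\frac14(\alpha-\alpha')^2$, it follows that
\begin{equation}\label{first term}
\lambda(2\lambda-1)\ge\lambda(2\delta-1)+\eta+\tfrac14(\alpha-\alpha')^2-rt.
\end{equation}
The identity in \eqref{columns} shows that $\|z\|^2\le1/4$. Hence
\begin{equation}\label{last term}
128\|\alpha'R'-zz^*\|_2^2\ge\|\alpha'R'-zz^*\|_2^2\ge\tfrac12\alpha'^2t^2-\|z\|^4\ge\tfrac12\alpha'^2t^2-\tfrac14\|z\|^2.
\end{equation}

Next we absorb the term $rt$. Proposition~\ref{P:weights}(iv) with $u=u_k$ and $v=0$, summed over $k$ and combined with \eqref{rows}, gives $128\alpha^2r^2\le\frac12(\alpha-\alpha^2)$. By \eqref{alpha}, we get $r^2\le3/256$, and so $r<1/8$. As $t\le1$, it follows from \eqref{product} that $\alpha\alpha'\ge1/8$. In particular $\alpha'\ge1/8$, and
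\begin{equation}\label{cross term}
rt\le\frac{r^2}{\alpha'^2}+\frac14\alpha'^2t^2\le64\alpha^2r^2+\frac14\alpha'^2t^2.
\end{equation}
Substituting \eqref{first term}, \eqref{last term} and \eqref{cross term} into \eqref{lower1}, we arrive at
\begin{align*}
|\beta(F)|&\ge\lambda(2\delta-1)+\eta+\tfrac14(\alpha-\alpha')^2+\tfrac14\|z\|^2+64\alpha^2r^2+\tfrac14\alpha'^2t^2\\
&\ge\lambda(2\delta-1)+\eta+\tfrac14(\alpha-\alpha')^2+\tfrac14\|z\|^2+4r^2+\tfrac1{256}t^2.
\end{align*}
The matrices $R$ and $R'$ are positive, so $\|R-R'\|_2^2\le r^2+t^2$. Thus
$$
\theta\le\eta+(\alpha-\alpha')^2+2\|z\|^2+2r^2+t^2,
$$
and we conclude that
\begin{equation}\label{lower}
|\beta(F)|\ge\lambda(2\delta-1)+\theta/256>0.
\end{equation}

Finally, \eqref{upper} and \eqref{lower} give
$$
\|T\|\le\frac{\lambda+5e^{2\kappa}\theta}{\lambda(2\delta-1)+\theta/256}\,\|m\circ T\|\le\max\Big\{\frac1{2\delta-1},\,1280\,e^{2\kappa}\Big\}\|m\circ T\|,
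$$
which is the required inequality.
\end{proof}

\begin{rem}
(i) The theorem has a homogeneous form. If the condition number $\tau=\|m\|_\Sch\|1/m\|_\infty$ is less than $2$, then
$$
\|1/m\|_\Sch\le\max\Big\{\frac1{2-\tau},\,C\Big\}\,\|1/m\|_\infty.
$$

(ii) It can also be read as an estimate for linear matrix equations. Let $A_1,\dots,A_n$ and $B_1,\dots,B_n$ be two families of commuting normal matrices with $\sum A_k^*A_k\le1$ and $\sum B_k^*B_k\le1$. Suppose that all eigenvalues of the map $X\mapsto\sum A_kXB_k$ have modulus at least $\delta>1/2$. Diagonalizing both families, we see that the solution of $\sum A_kXB_k=Y$ satisfies $\|X\|\le h(\delta)\|Y\|$. This bound depends neither on $n$ nor on the size of the matrices.
\end{rem}

\section{Norm-controlled inversion in $\Mcb(G)$ and $B(G)$}\label{S:groups}

Let $G$ be a locally compact group. The {\it Fourier--Stieltjes algebra} $B(G)$ consists of the coefficients $u=\langle\pi(\cdot)\xi,\zeta\rangle$ of continuous unitary representations of $G$. The norm of $u$ is the minimum of $\|\xi\|\|\zeta\|$ over all such expressions. The coefficients of the regular representation form a closed ideal $A(G)$, the {\it Fourier algebra}, which equals $B(G)$ when $G$ is compact. We refer to \cite{Eymard} for these facts.

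By \cite{BF}, the algebra $\Mcb(G)$ of completely bounded multipliers of $A(G)$ consists of the continuous functions $u$ for which $(x,y)\mapsto u(y^{-1}x)$ belongs to $\Sch(G\times G)$, and the norm of $u$ is the norm of this Schur multiplier. The inclusion $B(G)\subseteq\Mcb(G)$ is contractive, and it is an isometric equality when $G$ is amenable (see \cite{DCH}). Theorem~\ref{T:Schur} therefore has the following immediate consequence.

\begin{cor}\label{C:Mcb}
Let $G$ be a locally compact group and let $1/2<\delta\le1$. Then $c_1(\delta,\Mcb(G))\le h(\delta)$. In particular, $c_1(\delta,A(K))\le h(\delta)$ for every compact group $K$.
\end{cor}

For non-amenable groups the norm of $B(G)$ is not a Schur multiplier norm, and a further argument is needed. We follow the scheme used for abelian groups in \cite{Ohrysko}. We first bound all negative powers of a function on a compact group by means of an auxiliary circle variable, and then sum a Neumann series. An additional finite factor allows us to do this without any loss in the estimate.

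\begin{lem}\label{L:powers}
Let $K$ be a compact group, $f\in A(K)$ and $s\ge0$. Suppose that $\|f\|_{A(K)}+s\le1$ and $|f|\ge\delta>1/2$ on $K$. Then
$$
\sum_{n=0}^\infty s^n\|f^{-n-1}\|_{A(K)}\le h(\delta).
$$
\end{lem}

\begin{proof}
Fix an integer $N\ge2$ and $0<\eps<\delta-1/2$. On the cyclic group $\Z_N$, consider
$$
w_0(y)=\tfrac12\big(1+e^{\pi\mathrm i/N}e^{2\pi\mathrm iy/N}\big).
$$
Then $\|w_0\|_\infty=\cos\frac{\pi}{2N}<1$, while $\|w_0^n\|_{A(\Z_N)}=1$ for $0\le n<N$ by the binomial formula. Let $w(y_1,\dots,y_k)=w_0(y_1)\cdots w_0(y_k)$ on $\Lambda=\Z_N^k$, with $k$ so large that $\|w\|_\infty\le\eps$. We still have $\|w^n\|_{A(\Lambda)}=1$ for $0\le n<N$.

On the compact group $K'=K\times\Lambda\times\T$, the function
$$
g(x,y,z)=f(x)-s\,w(y)z
$$
satisfies $\|g\|_{A(K')}\le1$ and $|g|\ge\delta-\eps$. Its reciprocal is the uniformly convergent series $\sum_{n\ge0}s^nf(x)^{-n-1}w(y)^nz^n$. The irreducible representations of $K'$ are the products of those of $K$ with the characters of $\Lambda\times\T$. So $A(K')$ is the $\ell^1$-sum of copies of $A(K)$ indexed by these characters. By Corollary~\ref{C:Mcb},
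$$
\sum_{n=0}^{N-1}s^n\|f^{-n-1}\|_{A(K)}\le\|g^{-1}\|_{A(K')}\le h(\delta-\eps).
$$
It remains to let $\eps\to0$ and $N\to\infty$.
\end{proof}

\begin{thm}\label{T:BG}
Let $G$ be a locally compact group, and let $u\in B(G)$ satisfy $\|u\|_{B(G)}\le1$ and $|u|\ge\delta>1/2$ on $G$. Then $u$ is invertible in $B(G)$ and $\|u^{-1}\|_{B(G)}\le h(\delta)$.
\end{thm}

\begin{proof}
Write $u=\langle\pi(\cdot)\xi,\zeta\rangle$ with $\|\xi\|,\|\zeta\|\le1$. Decompose the space of $\pi$ as $\Hi_0\oplus\Hi_1$, where $\Hi_0$ is the closed span of the finite-dimensional invariant subspaces. Accordingly, write $\pi=\pi_0\oplus\pi_1$, $\xi=\xi_0+\xi_1$, $\zeta=\zeta_0+\zeta_1$ and $u=u_0+u_1$. The representation $\pi_0$ factors through the Bohr compactification $\iota:G\to K$. Hence $u_0=f\circ\iota$ for some $f\in A(K)$ with $\|f\|_{A(K)}\le\|\xi_0\|\|\zeta_0\|$. Let $s=\|\xi_1\|\|\zeta_1\|$. Then $\|u_1\|_{B(G)}\le s$, and $\|f\|_{A(K)}+s\le1$ by the Cauchy--Schwarz inequality.

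We claim that $|f|\ge\delta$ on $K$. This is the analogue of the Glicksberg--Wik theorem used in \cite[Section~3]{OW}, and we include the short argument. Let $M$ be the invariant mean on the weakly almost periodic functions on $G$ (see \cite{Burckel}). On almost periodic functions it is given by the Haar integral of $K$, and it vanishes on the coefficients of any unitary representation without non-zero invariant vectors. The representation $\pi_1\otimes\overline{\pi_1}$ is of this kind, because a non-zero Hilbert--Schmidt operator commuting with $\pi_1$ would produce a non-zero finite-dimensional invariant subspace of $\Hi_1$. Thus $M(|u_1|^2)=0$. Since $(\delta-|u_0|)_+\le|u_1|$ on $G$, we get
$$
\int_K(\delta-|f|)_+^2=M\big((\delta-|u_0|)_+^2\big)=0,
$$
and the claim follows from the continuity of $f$.

Composition with $\iota$ is a contractive homomorphism from $A(K)$ to $B(G)$. By Lemma~\ref{L:powers}, the series
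$$
\sum_{n=0}^\infty(-u_1)^nu_0^{-n-1}
$$
therefore converges absolutely in $B(G)$, and its sum has norm at most $h(\delta)$. After multiplication by $u=u_0+u_1$, it telescopes to $1$.
\end{proof}

\section{Sharpness of the estimates}\label{S:sharp}

For abelian groups, the lower bound is due to Nikolski \cite[Section~3]{Nikolski}. We give a version of the classical argument with independent characters in which the non-constant part of the function is purely imaginary. This lets us extend the function from a subgroup while keeping the lower bound on its modulus.

\begin{prop}\label{P:lower}
Let $G$ be a locally compact group with an infinite abelian subgroup, and let $1/2<\delta\le1$. For every $N\in\N$ there is $u\in B(G)$ with $\|u\|_{B(G)}\le1$, $|u|\ge\delta$ on $G$, and
$$
\|u^{-1}\|_{B(G)}\ge\|u^{-1}\|_{\Mcb(G)}\ge\frac1{2\delta-1+2/N}.
$$
\end{prop}

\begin{proof}
Let $H$ be an infinite closed abelian subgroup of $G$. Its dual group $\Gamma$, which we write additively, is infinite. Fix $k>4N^2$. We can choose $\chi_1,\dots,\chi_k\in\Gamma$ so that $\sum n_l\chi_l\ne0$ whenever the $n_l$ are integers with $|n_l|\le2$, at least one of which equals $\pm1$. Indeed, if $2\Gamma$ is infinite, we choose $\chi_l$ inductively so that neither $\chi_l$ nor $2\chi_l$ is a combination of the preceding characters with integer coefficients of modulus at most $2$. Otherwise $\Gamma$ has infinitely many elements of order two, and we take $k$ independent ones.

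Let $\phi=\frac1k\sum_l\re\chi_l\in B(H)$. Then $\phi^n$ is the Fourier--Stieltjes transform of the distribution of the sum $\pm\chi_{l_1}\pm\dots\pm\chi_{l_n}$, with independent uniformly distributed signs and indices. For $n<N$, the indices are distinct with probability at least $1-N^2/k$. By the choice of the $\chi_l$, two sums with distinct indices cannot coincide if they have different numbers of terms. Hence
$$
\Big\|\sum_{n=0}^{N-1}(-\mathrm i\phi)^n\Big\|_{B(H)}\ge N\Big(1-\frac{2N^2}k\Big)>\frac N2.
$$
The norm of $B(H)=\Mcb(H)$ is a supremum over finite matrices, so it is lower semicontinuous under pointwise convergence. Multiplying $\phi$ by the Fourier transform of a symmetric probability density on $\Gamma$ with small enough support around $0$, we obtain a real function $v\in A(H)$ of norm at most one such that
$$
g=\sum_{n=0}^{N-1}(-\mathrm iv)^n\quad\text{satisfies}\quad\|g\|_{B(H)}\ge N/2.
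$$

By Herz's restriction theorem \cite{Herz}, $v$ has an extension $\tilde v\in A(G)$ of the same norm. Passing to the real part, we may assume that $\tilde v$ is real. Then $u=\delta+\mathrm i(1-\delta)\tilde v$ satisfies $\|u\|_{B(G)}\le1$ and $|u|\ge\delta$. On $H$ we have $u=(2\delta-1)+(1-\delta)(1+\mathrm iv)$ and $(1+\mathrm iv)g=1-(-\mathrm iv)^N$. Consequently,
$$
\|ug\|_{B(H)}\le(2\delta-1)\|g\|_{B(H)}+1\le(2\delta-1+2/N)\|g\|_{B(H)}.
$$
So the restriction of $u^{-1}$ to $H$ has norm at least $(2\delta-1+2/N)^{-1}$ in $\Mcb(H)$. Restriction does not increase the norm of a Schur multiplier, and the proposition follows.
\end{proof}

We collect the cases in which our results determine the critical constant.

\begin{cor}\label{C:summary}
Let $\A$ be one of the following algebras:\\
$(i)$ $\Sch(I\times J)$, where $I$ and $J$ are infinite sets;\\
$(ii)$ $A(K)$, where $K$ is an infinite compact group;\\
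$(iii)$ $B(G)$ or $\Mcb(G)$, where $G$ is a non-discrete locally compact group;\\
$(iv)$ $B(G)$ or $\Mcb(G)$, where $G$ is a discrete group with an infinite abelian subgroup.\\
Then $\delta_1(\A)=1/2$, $c_1(1/2,\A)=\infty$, and
$$
\frac1{2\delta-1}\le c_1(\delta,\A)\le\max\Big\{\frac1{2\delta-1},\,C\Big\},\quad1/2<\delta\le1.
$$
In particular, $c_1(\delta,\A)=(2\delta-1)^{-1}$ for $1/2<\delta\le\delta_0:=\frac12+\frac1{2C}$.
\end{cor}

\begin{proof}
The upper bounds are Theorem~\ref{T:Schur}, Corollary~\ref{C:Mcb} and Theorem~\ref{T:BG}. By Zelmanov's theorem \cite{Zelmanov}, every infinite compact group has an infinite abelian subgroup. A non-discrete locally compact group contains a non-trivial one-parameter subgroup or, if it is totally disconnected, an infinite compact open subgroup. So Proposition~\ref{P:lower} gives the lower bound in cases (ii)--(iv).

In case (i), choose surjections $p:I\to\Z$ and $q:J\to\Z$, and take $m_{ij}=u(p(i)-q(j))$ with $u$ given by Proposition~\ref{P:lower} for $G=\Z$. Then $\|m\|_\Sch\le1$ by \eqref{factorization}, and $1/m$ contains the matrix $[u^{-1}(k-l)]_{k,l\in\Z}$ as a submatrix.

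Finally, $c_1(\delta,\A)$ is non-increasing in $\delta$, so it is infinite for $\delta\le1/2$.
\end{proof}

\begin{rem}
(i) For abelian $G$, the algebra $B(G)$ is the measure algebra of $\widehat G$. In this case Theorem~\ref{T:BG} gives an effective form of \cite[Theorems~A and~B]{Ohrysko}.

(ii) We do not know whether the constant $C$ can be removed from Theorem~\ref{T:Schur}, that is, whether $\|1/m\|_\Sch\le(2\delta-1)^{-1}$ for all $\delta>1/2$. Our proofs would then give the same bound for $\Mcb(G)$ and $B(G)$.
\end{rem}

\section{Appendix}

We prove Lemma~\ref{L:cost}. On $I$, consider the functions
$$
p=P^{11},\qquad f=\tr(\rho P),\qquad g=\tr(\sigma P)-\delta^2.
$$
All three take values in $[0,1]$; for $g$ this follows from \eqref{overlap}. Their means with respect to $\mu$ are $\alpha$, $\|\rho\|_2^2$ and $\eta$. In particular, $\Var_\mu g\le\E_\mu g^2\le\eta$. Since $\|P_i\|_2=1$, we have the pointwise estimates
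$$
|f-g-\delta^2|\le\|\rho-\sigma\|_2,\qquad|f-\alpha p|\le\|R\|_2.
$$
So the standard deviations of $f$ and of $\alpha p$ are both at most
$$
\sqrt\eta+\|\rho-\sigma\|_2+\|R\|_2\le\sqrt{3\theta}.
$$
In view of \eqref{alpha}, this gives
\begin{equation}\label{variances}
\Var_\mu f\le3\theta,\qquad\Var_\mu p\le48\theta.
\end{equation}
Let $f_0=f-\|\rho\|_2^2$, so that $|f_0|\le1$ and $\E_\mu f_0=0$. By \eqref{variances} and the Cauchy--Schwarz inequality, $\E_\mu(pf_0)\le12\theta$. Since $e^{\kappa s}\le1+\kappa s+e^\kappa s^2$ for $|s|\le1$, we obtain
$$
\E_\mu\big(pe^{\kappa f_0}\big)\le\alpha+12\kappa\theta+3e^\kappa\theta\le\alpha+4e^\kappa\theta.
$$

On $J$, we use $p'=Q^{11}$, $f'=\tr(\sigma Q)$ and $g'=\tr(\rho Q)-\delta^2$. These functions take values in $[0,1]$, have means $\alpha'$, $\|\sigma\|_2^2$ and $\eta$, and satisfy
$$
|f'-g'-\delta^2|\le\|\rho-\sigma\|_2,\qquad|g'+\delta^2-\alpha p'|\le\|R\|_2.
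$$
Hence \eqref{variances} holds for $f'$ and $p'$ as well. With $f_0'=f'-\|\sigma\|_2^2$, the same computation gives $\E_\nu(p'e^{\kappa f_0'})\le\alpha'+4e^\kappa\theta$.

By the inequality between the geometric and arithmetic means, the left side in Lemma~\ref{L:cost} is therefore at most $e^{\kappa\delta^2}e^{\kappa\omega}(\lambda+4e^\kappa\theta)$, where
$$
\omega=\tfrac12\big(\|\rho\|_2^2+\|\sigma\|_2^2\big)-\delta^2=\eta+\tfrac12\|\rho-\sigma\|_2^2.
$$
We have $0\le\omega\le\min\{1,\theta\}$. Thus $e^{\kappa\omega}\le e^\kappa$ and, by convexity, $e^{\kappa\omega}\le1+e^\kappa\theta$. As $\lambda\le1$, we conclude that
$$
e^{\kappa\omega}(\lambda+4e^\kappa\theta)\le\lambda(1+e^\kappa\theta)+4e^{2\kappa}\theta\le\lambda+5e^{2\kappa}\theta.
$$
This proves Lemma~\ref{L:cost}.

\end{document}
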